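\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Diag}{\mathrm{Diag}}

\begin{document}
\title{The Liu--Viswanath Extremal Problem for Every Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Viswanath showed that, under a covariance constraint, a Gaussian $X$ maximizes $h(X+Z_1)-\mu h(X+Z_2)$ whenever $\mu\ge1$. We give a necessary and sufficient condition for Gaussian optimality, valid for all real $\mu$. When it fails, every maximizer is singular, and is discrete if $Z_1$ is noisier than $Z_2$ in all directions. In this regime we also compute the maximum up to an additive constant independent of the dimension, provided the two noise covariances have a nonsingular difference. The formula can fail without that hypothesis.
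\end{abstract}

\section{Introduction}
The extremal inequality of Liu and Viswanath \cite{LV} replaces the entropy-power inequality (EPI) in vector problems where the equality condition of the EPI is too rigid. It grew out of the enhancement technique of Weingarten et al.\ \cite{WSS}, and it yields the converse for the two-user vector Gaussian broadcast channel. Other proofs were later given by Geng and Nair \cite{GN} and by Xu and Chen \cite{XC}.

Let $Z_1,Z_2$ be centered Gaussian vectors in $\mathbb{R}^n$ with covariances $K_1,K_2\succ0$, and let $S\succeq0$. The inequality concerns the problem
\begin{equation}\label{P}
\begin{array}{ll}\max_{p(x)} & h(X+Z_1)-\mu h(X+Z_2)\\ \text{subject to} & \Cov(X)\preceq S,\end{array}
\end{equation}
where $X$ is independent of the noise. Put $Y_i=X+Z_i$ and $A_i=K_i^{-1}$. Up to a constant, the objective is $I(X;Y_1)-\mu I(X;Y_2)$. We write $v$ for the supremum of this last quantity. Logarithms are natural.

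A Gaussian $X$ is optimal if $\mu\ge1$ \cite[Theorem~1]{LV}, if $K_1\preceq K_2$ \cite[Corollary~4]{LV}, and trivially if $\mu\le0$. Liu and Viswanath also showed that it is not optimal when $0\prec\frac{\mu}{1-\mu}(K_1-K_2)-K_2\prec S$. The rest of the range $0<\mu<1$ was left undecided. Our first theorem decides it and describes the optimal solutions. Call a set \emph{locally finite} if every ball contains finitely many of its points.

\begin{theorem}\label{T1}
Let $\mu\in\mathbb{R}$ and $S\succeq0$. Problem \eqref{P} has a Gaussian optimal solution if and only if
\[
\mu\notin(0,1)\qquad\text{or}\qquad S(A_1-A_2)S\succeq0 .
\]
Suppose that both conditions fail and $S\succ0$. Then optimal solutions exist. The support of each has Lebesgue measure zero, and it meets every line whose direction $u$ satisfies $u^\top(A_2-A_1)u>0$ in a locally finite set. If $K_1\succ K_2$, the whole support is locally finite.
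\end{theorem}

One would then like to know $v$ in the non-Gaussian regime. Let $S\succ0$ and $G_i=\bI+SA_i$. The matrix $G_1^{-1}G_2$ is diagonalizable, with positive eigenvalues $\tau_1,\dots,\tau_n$. Let $r$ be the number of eigenvalues exceeding $1$, and let $\Pi$ be the spectral projection for those eigenvalues. Then $r\ge1$ exactly when $K_1\not\preceq K_2$. Define
\begin{gather*}
\Gamma_1=\tfrac12\log|G_1|,\qquad \Gamma_s=\tfrac12\sum_{\tau_j<1}\log\frac1{\tau_j},\qquad \Gamma=(1-\mu)\Gamma_1+\mu\Gamma_s,\\
V=\tfrac12\Tr\big(\Pi-(\Pi G_1^{-1})^2\big),\qquad \gamma_\mu=\phi(\Phi^{-1}(\mu)),
\end{gather*}
where $\phi$ and $\Phi$ are the standard normal density and distribution function.

Here $\Gamma_1$ is the capacity of the first channel, and $\Gamma_s$ is the value of $v$ at $\mu=1$, in the closed form of Bustin et al.\ \cite{BLPS}. Hence $v\le\Gamma$. The rate--disturbance region of Bandemer and El Gamal \cite{BE} implies that this bound is tight to first order over long blocks. To our knowledge, that is the best previous information on $v$. Our second theorem determines the difference $\Gamma-v$.

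\begin{theorem}\label{T2}
Let $0<\mu<1$, $S\succ0$ and $K_1\not\preceq K_2$. Choose $\kappa\ge1$ so that $\kappa^{-1}S\preceq K_i\preceq\kappa S$ for $i=1,2$, and $|\tau_j-1|\ge\kappa^{-1}$ whenever $\tau_j\ne1$. There are constants $c,C>0$, depending only on $\mu$ and $\kappa$, such that
\begin{equation}\label{order}
c\sqrt V-C\le\Gamma-v\le\gamma_\mu\sqrt V+C .
\end{equation}
If $K_1-K_2$ is nonsingular, then
\begin{equation}\label{sharp}
\big|\,v-\Gamma+\gamma_\mu\sqrt V\,\big|\le C .
\end{equation}
\end{theorem}

Every instance admits some $\kappa$. For fixed $\kappa$, the quantity $V$ is of order $r$, while the error in \eqref{sharp} depends on neither $r$ nor $n$.

Section~\ref{S2} explains the proofs, whose details are in the appendices. Section~\ref{S3} treats two special cases and shows that \eqref{sharp} needs its hypothesis. Section~\ref{S4} gives an application to communication under a disturbance constraint, and Section~\ref{S5} says what remains open.

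\section{Proofs of the Main Results}\label{S2}
\subsection{The Optimal Solutions}
We begin by showing that the covariance constraint is always met with equality.

\begin{lemma}\label{L1}
For $0<\mu<1$, problem \eqref{P} has an optimal solution, and every optimal solution has covariance $S$.
\end{lemma}

Theorem~\ref{T1} then comes from the second variation of the objective. Abbe and Zheng \cite{AZ} used second variations at a Gaussian input to disprove Gaussian optimality in several networks. We take the variation at an unknown optimal input. It shows that, on the support, a linear operator carries the output densities of the first channel to those of the second.

We continue this identity to complex inputs. An imaginary displacement $b$ multiplies the norm of the $i$th density by $\exp(b^\top A_ib/2)$, so the identity cannot persist far in a direction where $A_2$ exceeds $A_1$. Proving discreteness by analytic continuation goes back to Smith \cite{Smith}, who continued a first-order condition on the line. The second-order condition gives discreteness in every dimension. Appendix~\ref{AA} proves Lemma~\ref{L1} and Theorem~\ref{T1}.

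\subsection{The Optimal Value}\label{S22}
Both sides of \eqref{order} and \eqref{sharp} are unchanged by an invertible linear change of coordinates. By simultaneous diagonalization we may assume
\begin{equation}\label{norm}
S^{-1}+A_1=\bI,\qquad D:=A_2-A_1=\Diag(\tau_j-1).
\end{equation}
Write $D=D_+-D_-$ for the positive and negative parts. Subscripts $b$ and $a$ denote the coordinates with $\tau_j>1$ and $\tau_j\le1$, respectively.

In the proof of Theorem~\ref{T2}, $c$ and $C$ are positive constants depending only on $\mu,\kappa$, and may change between occurrences. The eigenvalues of $A_1,A_2,S$ lie in $[c,C]$, and $S\succeq(1+\kappa^{-1})\bI$. With $B=(A_1)_{bb}$ we have
\[
(S^{-1})_{bb}=\bI-B,\qquad V=\Tr B-\tfrac12\Tr B^2,\qquad cr\le V\le r/2 .
\]

A nearly optimal input carries a code in the coordinates $b$. Information that the first receiver could have received, but that the code does not supply, costs $1-\mu$ per nat. Information that the code supplies, but that this receiver cannot decode, costs $\mu$ per nat. The loss is therefore measured by the $1$-Lipschitz function
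\[
\rho(x)=x_+-\mu x .
\]
For a standard normal $G$ we have $\E\rho(G+x)=\phi(x)+x\Phi(x)-\mu x$. Thus, for $\sigma>0$,
\begin{equation}\label{rho}
\min_x\E\rho(\sigma G+x)=\gamma_\mu\sigma,\qquad\text{attained at }x=\sigma\Phi^{-1}(\mu).
\end{equation}

We use the gradient formula of Palomar and Verd\'u \cite{PV}. Let $X$ have finite variance, and let the inverse noise covariance $A(t)\succ0$ vary smoothly. If $E(t)$ is the error covariance of the conditional mean of $X$, then
\begin{equation}\label{immse}
\frac{d}{dt}I\big(X;X+A(t)^{-1/2}Z\big)=\tfrac12\Tr\big(A'(t)E(t)\big),
\end{equation}
where $Z$ is standard Gaussian. We also need standard facts on Gaussian quadratic polynomials, proved for completeness in Appendix~\ref{AB}.

\begin{lemma}\label{L2}
Let $f$ be a nonconstant polynomial of degree at most two in a standard Gaussian vector, with Hessian $H$ and variance $\sigma^2$. There is an absolute constant $C_0$ such that the following hold.
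\begin{enumerate}
\item $\sigma^2=|\E\nabla f|^2+\frac12\Tr H^2\ge\frac12\E|\nabla f|^2$.
\item $|\E\chi(f)-\E\chi(\E f+\sigma G)|\le\frac32\|H\|$ for every $1$-Lipschitz $\chi$.
\item $h(f)\ge\log\sigma-C_0$.
\item If $f\ge0$, then $\E\log f\ge\log\E f-C_0$.
\end{enumerate}
\end{lemma}

Appendix~\ref{AC} bounds $v$ from above by comparing information densities pointwise. The error is controlled by the Gaussian Poincar\'e inequality, a tool used in coding converses by Polyanskiy and Verd\'u \cite{PoV} and recently by Tan \cite{Tan}. In our setting the error can be charged to the deficit $\Gamma-v$ itself, which is why only a constant is lost. Appendix~\ref{AD} bounds $v$ from below by superposition coding, as in \cite{BE}, with the probability of each codeword adapted to the input.

\section{Ramifications of the Main Results}\label{S3}
\subsection{The Isotropic Case}
Let $S=P\bI$ and $K_i=N_i\bI$. The cases $N_1\le N_2$ and $\mu\ge1$ were evaluated by Motahari and Khandani \cite{MK}. Our theorems give the remaining one.

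\begin{corollary}
Let $N_1>N_2$, $P>0$, $0<\mu<1$ and $s=P/N_1$. Every optimal solution is discrete, and, as $n\to\infty$,
\[
v=\frac{(1-\mu)n}{2}\log(1+s)-\gamma_\mu\sqrt{\frac{n\,s(s+2)}{2(1+s)^2}}+O(1).
\]
\end{corollary}

In particular, no optimal solution is rotationally invariant when $n\ge2$. Neither displayed term depends on $N_2$, and $V/n$ is the dispersion of the Gaussian channel \cite{PPV}.

\subsection{The Block Case}
Fix an instance as in Theorem~\ref{T2}. Let $v_N$ be the value of the instance $(\bI_N\otimes K_1,\bI_N\otimes K_2,\bI_N\otimes S)$. The same $\kappa$ serves for all $N$, while $\Gamma$ and $V$ are multiplied by $N$.

\begin{corollary}\label{Cblock}
As $N\to\infty$, we have $N\Gamma-v_N=\Theta(\sqrt N)$. If $K_1-K_2$ is nonsingular, then $v_N=N\Gamma-\gamma_\mu\sqrt{NV}+O(1)$.
\end{corollary}

It is natural to expect the same formula when $K_1-K_2$ is singular. That is false.

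\begin{proposition}\label{Pr}
Let $0<\mu<1$, $A_1=\frac14\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, $A_2=A_1+\Diag(1,0)$ and $S=(\bI-A_1)^{-1}$. Then
\[
\limsup_{N\to\infty}\,(N\Gamma-v_N)/\sqrt N<\gamma_\mu\sqrt V .
\]
\end{proposition}

\emph{Proof.} This is shown in Appendix~\ref{AE}. \hfill$\square$

\section{An Application in Multiterminal Information Theory}\label{S4}
In the problem of Bandemer and El Gamal \cite{BE}, $I(X;Y_2)$ measures the disturbance caused to an unintended receiver. In the limit of long blocks, the full rate $\Gamma_1$ can be sent with disturbance rate $\Gamma_1-\Gamma_s$. Finite-length bounds for a variant with a mean-square disturbance were given by Dytso et al.\ \cite{Dytso}. For the mutual information constraint we obtain the loss at this corner point.

\begin{corollary}
Let $S\succ0$ and $K_1\not\preceq K_2$, with $K_1-K_2$ nonsingular. Among inputs with $\Cov(X)\preceq\bI_N\otimes S$ and $I(X;Y_2)\le N(\Gamma_1-\Gamma_s)$, the supremum of $I(X;Y_1)$ is $N\Gamma_1-\sqrt{NV/(2\pi)}+O(1)$.
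\end{corollary}

\emph{Proof.} The upper bound is Corollary~\ref{Cblock} with $\mu=1/2$. For the lower bound, use Appendix~\ref{AD} with $\mu=1/2$ and with $L$ lowered by a fixed integer $k_0$. By \eqref{I2} and \eqref{I1}, the resulting admissible inputs satisfy, on average over codebooks,
\[
I(X;Y_2)\le N(\Gamma_1-\Gamma_s)-k_0+C,\qquad I(X;Y_1)\ge N\Gamma_1-\sqrt{NV/(2\pi)}-k_0-C .
\]
By Carath\'eodory's theorem, three codebooks give the same averages. Center these three inputs and mix them. This does not lower the average $I(X;Y_1)$, and it raises the average $I(X;Y_2)$ by at most $\log3$. Take $k_0\ge C+\log3$. \hfill$\square$

\section{Concluding Remarks}\label{S5}
The two sufficient conditions of Liu and Viswanath, together with the trivial case $\mu\le0$, account for all Gaussian optimality in \eqref{P}. Elsewhere the problem behaves like a coding problem: its solutions are singular, and its value contains a dispersion term.

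We have not found the optimal solutions explicitly, nor the bounded term in \eqref{sharp}. When $K_1-K_2$ is singular we know the order of $\Gamma-v$ but not its leading constant. Proposition~\ref{Pr} shows that a single layer of coding, as in Appendix~\ref{AD}, does not always give that constant.

\appendix
\section{Proof of Lemma~\ref{L1} and Theorem~\ref{T1}}\label{AA}
\emph{Proof Outline.} After reducing to $S\succ0$ and proving the lemma, we place the support of an optimal input inside a complex analytic set. A growth estimate then shows that this set is small. Primed constants may depend on all the data.

\emph{Step 1: Reduction to $S\succ0$.} The case $S=0$ is trivial. Otherwise, let the columns of $Q$ be an orthonormal basis of the range of $S$. Up to translation, an admissible input is $Q\bar X$. With $\bar K_i=(Q^\top A_iQ)^{-1}$, the statistic $\bar K_iQ^\top A_iY_i$ is sufficient, and equals $\bar X$ plus Gaussian noise of covariance $\bar K_i$. The new constraint matrix $Q^\top SQ$ is positive definite, and $S(A_1-A_2)S\succeq0$ is equivalent to $\bar K_1\preceq\bar K_2$.

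We may therefore assume $S\succ0$. The ``if'' part of the theorem is now the result quoted from \cite{LV}. Assume from here on that $0<\mu<1$.

\emph{Step 2: Proof of Lemma~\ref{L1}.} The centered admissible laws form a weakly compact set. Under weak convergence, the output densities $p$ converge pointwise and are uniformly bounded. For $|y|\ge1$, separating the cases $p\ge e^{-|y|}$ and $p<e^{-|y|}$ gives
\[
p|\log p|\le(C'+|y|)p+|y|e^{-|y|}.
\]
The second moment bound makes the tails of the entropy integrals uniformly small. Both entropies are therefore continuous, and a maximizer $X$ exists.

Suppose $S-\Cov(X)\succeq uu^\top$ for some $u\ne0$. Let $\beta$ be an independent Bernoulli$(\epsilon)$ variable. The input $X'=X+\epsilon^{-1/2}\beta u$ is admissible, and
\[
h(X'+Z_i)-h(X+Z_i)=I(\beta;X'+Z_i)\le H(\beta).
\]
Since $\E|Y_1|^2<\infty$, we have $\Pr\{|Y_1|\ge|u|/(2\sqrt\epsilon)\}=o(\epsilon)$. So $\beta$ can be decoded from $X'+Z_1$ with error probability $o(\epsilon)$, and Fano's inequality gives $I(\beta;X'+Z_1)=(1-o(1))H(\beta)$. The objective rises by at least $(1-\mu-o(1))H(\beta)$, a contradiction.

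\emph{Step 3: The second variation.} Let $P$ be an optimal law, $f_i$ the density of $Z_i$, and $p_i$ the density of $Y_i$. For $z=x+\mathrm{i}b\in\mathbb{C}^n$, define the function
\[
k_i(z)=f_i(\cdot-z)/\sqrt{p_i}.
\]
Restricting $P$ to a ball gives $p_i(y)\ge c'e^{-C'|y|}f_i(y)$. Hence $|k_i(z)(y)|^2\le C'e^{C'|y|}f_i(y)$ locally uniformly in $z$, and $k_i:\mathbb{C}^n\to L^2(\mathbb{R}^n)$ is holomorphic. Moreover,
\begin{equation}\label{growth}
\|k_i(z)\|^2=e^{b^\top A_ib}\,\omega_i(x),\qquad \omega_i(x):=\int\frac{f_i(y-x)^2}{p_i(y)}\,dy\ge1 .
\end{equation}

Let $m(z)$ be the vector of all monomials of degree at most two. Let $g$ be real, bounded and compactly supported, with $\int gm\,dP=0$. Then $(1+\epsilon g)P$ is admissible for small $\epsilon$ of either sign. Its output densities are $p_i(1+\epsilon g_i)$, where $g_i(y)=\E[g(X)|Y_i=y]$ is bounded. The second derivative of the $i$th entropy at $\epsilon=0$ is $-\int p_ig_i^2=-\|\int gk_i\,dP\|^2$. Optimality gives
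\[
\mu\Big\|\int gk_2\,dP\Big\|^2\le\Big\|\int gk_1\,dP\Big\|^2 .
\]
These $g$ form a subspace of finite codimension. Splitting off a finite-dimensional complement, we obtain, for every bounded, compactly supported $g$,
\[
\Big\|\int gk_2\,dP\Big\|\le C'\Big(\Big\|\int gk_1\,dP\Big\|+\Big|\int gm\,dP\Big|\Big).
\]

\emph{Step 4: Continuation.} By the last inequality, a bounded linear operator $\mathcal{L}$ sends $(\int gk_1\,dP,\int gm\,dP)$ to $\int gk_2\,dP$ for all such $g$. Complexify $\mathcal{L}$ and put
\[
\mathcal{V}=\{z\in\mathbb{C}^n:\ \mathcal{L}(k_1(z),m(z))=k_2(z)\}.
\]
This is a common zero set of entire functions, hence an analytic set. Taking $g$ to be normalized indicators of shrinking balls shows that $\mathcal{V}$ contains the support of $P$. By \eqref{growth}, every $z=x+\mathrm{i}b\in\mathcal{V}$ satisfies
\begin{equation}\label{key}
e^{b^\top A_2b}\omega_2(x)\le C'\big(e^{b^\top A_1b}\omega_1(x)+(1+|z|)^4\big).
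\end{equation}

\emph{Step 5: Lines.} Let $u^\top(A_2-A_1)u>0$. Suppose the support has infinitely many points in a bounded part of the line $x+\mathbb{R}u$. By the identity theorem, $x+\mathbb{C}u\subset\mathcal{V}$. Taking $z=x+\mathrm{i}tu$ with $t\to\infty$ contradicts \eqref{key}.

Such a $u$ exists when $K_1\not\preceq K_2$, and then the support has measure zero by Fubini's theorem. An optimal Gaussian would have covariance $S$ by Lemma~\ref{L1}, and hence full support. This proves the ``only if'' part.

\emph{Step 6: Discreteness.} Let $K_1\succ K_2$. Since $\omega_i(x)-1$ is a $\chi^2$ divergence, data processing gives $\omega_1\le\omega_2$. So \eqref{key} implies $|b|^2\le C'\log(2+|z|)$ on $\mathcal{V}$. The entire function $\exp(-\sum_jz_j^2)$ has modulus $e^{2|b|^2-|z|^2}$, and therefore tends to zero at infinity in $\mathcal{V}$.

We use three facts about analytic subsets of $\mathbb{C}^n$ \cite{Chirka}. Their irreducible components form a locally finite family. A holomorphic function whose modulus attains a maximum on a component is constant there. A compact component is a point.

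Our function attains its maximum modulus on each component, so it is a nonzero constant there. Each component is thus bounded, and is a point. Hence $\mathcal{V}$ is locally finite. \hfill$\square$

\section{Proof of Lemma~\ref{L2}}\label{AB}
After a rotation, $f-\E f=\sum_jf_j$, where $f_j=c_jG_j+\frac12\lambda_j(G_j^2-1)$ and the $G_j$ are independent standard normal variables. Part 1 follows.

Integration by parts gives $\E[(f-\E f)\chi(f)]=\E[\Theta\chi'(f)]$, where
\[
\Theta=\sum_j(c_j+\lambda_jG_j)(c_j+\tfrac12\lambda_jG_j),\qquad \E\Theta=\sigma^2 .
\]
Also $\Var\,\Theta=\sum_j(\frac94c_j^2\lambda_j^2+\frac12\lambda_j^4)\le\frac94\|H\|^2\sigma^2$. Stein's method \cite{NP} bounds the difference in part 2 by $\E|\Theta-\sigma^2|/\sigma$, which proves that part.

The density of $(c+\lambda G)/\sqrt{c^2+\lambda^2}$ is bounded on $[-\frac12,\frac12]$ by an absolute constant. Hence, for an absolute $C_1$,
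\begin{equation}\label{logb}
\E\log|c+\lambda G|\ge\tfrac12\log(c^2+\lambda^2)-C_1 .
\end{equation}
Each nonconstant $f_j$ is at most two-to-one, so $h(f_j)\ge h(G_j)+\E\log|c_j+\lambda_jG_j|-\log2$. Part 3 follows from \eqref{logb} and the EPI.

A nonnegative $f$ is a sum $\sum_kl_k^2$ of squares of affine functions. Put $\theta_k=\E l_k^2/\E f$. Concavity gives $\log f\ge\sum_k\theta_k\log(l_k^2/\theta_k)$, and \eqref{logb} gives part 4. \hfill$\square$

\section{Proof of Theorem~\ref{T2}: The Upper Bound on $v$}\label{AC}
\emph{Proof Outline.} Let $X$ be a centered optimal input, so that $\Cov(X)=S$, and put $\Delta=\Gamma-v$. We bound $\Delta$ from below using $\E\rho(F)$ for a suitable variable $F$, and show that $F$ is conditionally close to Gaussian. We work in the coordinates \eqref{norm}. We often use that $\E e^{-\xi}\le1$ implies $\E\xi_-\le1$.

\emph{Step 1: An identity for $\Delta$.} Observe $X$ with inverse noise covariance $A_1+tD$, where $0\le t\le1$. Let $\mathcal{I}(t)$ be the mutual information, $\hat X$ the conditional mean, and $\tilde X$ the best linear estimate. Put
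\[
g_t=(\hat X_a-\tilde X_a,\ \hat X_b-X_b),\qquad \delta(t)=\tfrac12\E\big[g_t^\top(D_++D_-)g_t\big].
\]
The linear error has covariance $(\bI+tD)^{-1}=E(t)+\Cov(\hat X-\tilde X)$. Thus \eqref{immse} gives
\begin{equation}\label{path}
\mathcal{I}(t)=\mathcal{I}(0)-\theta(t)+\int_0^t\delta,\qquad \theta(t):=-\tfrac12\sum_{j\in a}\log(1+t(\tau_j-1)).
\end{equation}
Let $d=\Gamma_1-\mathcal{I}(0)$, which is the relative entropy of $Y_1$ with respect to $\mathcal{N}(0,S+K_1)$. Since $\theta(1)=\Gamma_s$,
\begin{equation}\label{Delta}
\Delta=(1-\mu)d+\mu\int_0^1\delta .
\end{equation}

\emph{Step 2: Three observations.} Fix $t$, and put $A_+=A_1+tD_+$ and $A_*=A_1+tD$. For $\alpha\in\{1,+,*\}$ let
\[
R_\alpha=A_\alpha X+\zeta_\alpha,\qquad \zeta_\alpha\sim\mathcal{N}(0,A_\alpha).
\]
Couple the noises, independently of $X$, as follows. The difference $\zeta_+-\zeta_1$ is independent of $\zeta_1$, with covariance $tD_+$. The difference $\zeta_+-\zeta_*$ is independent of $\zeta_*$, with covariance $tD_-$. These two pair laws can be glued along $\zeta_+$. By sufficiency, each of $R_1,R_*$ is obtained from $R_+$ through a channel that does not depend on $X$ or its law.

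Let $p_\alpha$ be the density of $R_\alpha$, and let $q_\alpha$ be the density it would have under the input $\mathcal{N}(0,S)$. Let $f_\alpha(\cdot|x)$ be the channel density. Define
\[
\iota_\alpha=\log\frac{f_\alpha(R_\alpha|X)}{p_\alpha(R_\alpha)},\qquad j_\alpha=\log\frac{f_\alpha(R_\alpha|X)}{q_\alpha(R_\alpha)},\qquad d_\alpha=j_\alpha-\iota_\alpha .
\]
Each of $\xi=d_1$, $\xi=\iota_+-\iota_1$ and $\xi=d_+-d_*$ satisfies $\E e^{-\xi}\le1$. For the first, integrate $q_1$. For the second, $e^{-\xi}$ is the ratio of the posteriors of $X$ given $R_1$ and given $R_+$, and $X\to R_+\to R_1$ is a Markov chain. For the third, the channel from $R_+$ to $R_*$ maps $q_+$ to $q_*$, so the expectation is $\int q_*\cdot(p_*/q_*)=1$.

Put $F=j_1-j_++d_*$. Then $d_1-F=(\iota_+-\iota_1)+(d_+-d_*)$ and $\E d_1=d$, so
\begin{equation}\label{Fplus}
\E F_+\le d+3 .
\end{equation}
With $T_\alpha=S^{-1}+A_\alpha$, which is diagonal, Bayes' rule gives
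\begin{equation}\label{j}
j_\alpha=\tfrac12\log|ST_\alpha|+\tfrac12X^\top S^{-1}X-\tfrac12e_\alpha^\top T_\alpha e_\alpha,
\end{equation}
where $e_\alpha=X-T_\alpha^{-1}R_\alpha=T_\alpha^{-1}(S^{-1}X-\zeta_\alpha)$. Hence $\E j_\alpha=\frac12\log|ST_\alpha|$. By \eqref{path},
\[
\E F=\Gamma_1-\theta(t)-\mathcal{I}(t)=d-\int_0^t\delta .
\]
Together with \eqref{Delta} and \eqref{Fplus}, this yields
\begin{equation}\label{main}
\Delta=d-\mu\E F+\mu\int_t^1\delta\ \ge\ \E\rho(F)+\mu\int_t^1\delta-3 .
\end{equation}

\emph{Step 3: The fluctuations of $F$.} On the coordinates $a$, the pairs $(T_+,e_+)$ and $(T_1,e_1)$ agree. On the coordinates $b$, the pairs $(T_+,e_+)$ and $(T_*,e_*)$ agree. Put $w=(S^{-1}X)_b$. By \eqref{j},
\[
F=-\tfrac12|w-\zeta_{1,b}|^2+\psi+\text{const},\qquad \psi:=d_*+\tfrac12e_{*,b}^\top(T_*)_{bb}\,e_{*,b}.
\]
The variable $\psi$ is a smooth function of $(X,\zeta_*)$. The gradient of $d_*$ in $\zeta_*$ is $\hat X-\tilde X$. The gradient of the quadratic term is $(0,\tilde X_b-X_b)$. Therefore
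\[
\nabla_{\zeta_*}\psi=g_t .
\]

Let $o$ denote the coordinates with $\tau_j=1$. Let $\mathcal{F}$ be generated by $X$ and $\zeta_{1,o}=\zeta_{*,o}$. Given $\mathcal{F}$, the vector $\zeta_*$ is Gaussian with covariance at most $C\bI$, and varies only in coordinates where $|D_{jj}|\ge\kappa^{-1}$. The Gaussian Poincar\'e inequality gives
\[
\E\big|\psi-\E[\psi|\mathcal{F}]\big|\le C\sqrt{\delta(t)} .
\]
Given $\mathcal{F}$, the vector $\zeta_{1,b}$ is Gaussian with a covariance $\tilde B$ satisfying $c\bI\preceq\tilde B\preceq\bI$. Let $\sigma^2=\Var(\frac12|w-\zeta_{1,b}|^2\,|\,\mathcal{F})$, whose law does not depend on $t$. Applying part 2 of Lemma~\ref{L2} and \eqref{rho} conditionally on $\mathcal{F}$, we get
\begin{equation}\label{fluct}
\E\rho(F)\ge\gamma_\mu\E\sigma-\tfrac32-C\sqrt{\delta(t)} .
\end{equation}

\emph{Step 4: Averaging over $t$.} Substitute \eqref{fluct} into \eqref{main}, multiply by $2t$, and integrate over $[0,1]$. The terms containing $\delta$ contribute
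\[
\int_0^1\Big(\mu t^2\delta(t)-2Ct\sqrt{\delta(t)}\Big)dt\ge-C^2/\mu .
\]
Thus
\begin{equation}\label{avg}
\Delta\ge\gamma_\mu\E\sigma-C .
\end{equation}
Since $\sigma^2\ge\frac12\Tr\tilde B^2\ge cV$, this proves the left inequality in \eqref{order}.

\emph{Step 5: The nonsingular case.} Now $o$ is empty, and
\[
\sigma^2=w^\top Bw+\tfrac12\Tr B^2,\qquad \E\sigma^2=V .
\]
Write $w^\top Bw=X^\top MX$, where $M\succeq0$ has rank $r$ and $\|M\|\le C$. The variable $g=(Y_1^\top MY_1)^{1/2}$ is a $C$-Lipschitz function of $Y_1$. Under $\mathcal{N}(0,S+K_1)$, Gaussian concentration gives $\E e^{c(g-g_0)^2}\le2$ for some constant $g_0$. The variational formula for relative entropy then gives $\Var\,g\le C(1+d)$ under the actual law.

Define $u,u_0\ge0$ by $u^2=\E[g^2|X]=X^\top MX+\Tr(MK_1)$ and $u_0^2=\E g^2$. Since $\E u\ge\E g$,
\[
\E(u-u_0)^2=2u_0(u_0-\E u)\le2u_0(u_0-\E g)\le2\Var\,g .
\]
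We have $\sigma^2-V=u^2-u_0^2$. Since $\Tr(MK_1)\le Cr\le C\,\Tr B^2$, we also have $u\le C\sigma$ and $u_0\le C\sqrt V$. It follows that $|\sigma-\sqrt V|\le C|u-u_0|$, and so
\[
2\sqrt V\big(\sqrt V-\E\sigma\big)=\E(\sigma-\sqrt V)^2\le C(1+d).
\]
If $\Delta\le\sqrt V$, then \eqref{Delta} gives $d\le\sqrt V/(1-\mu)$. As $V\ge c$, we obtain $\E\sigma\ge\sqrt V-C$, and \eqref{avg} gives $\Delta\ge\gamma_\mu\sqrt V-C$. If $\Delta>\sqrt V$, the same conclusion holds because $\gamma_\mu<1$. \hfill$\square$

\section{Proof of Theorem~\ref{T2}: The Lower Bound on $v$}\label{AD}
\emph{Proof Outline.} We start from a Gaussian input and replace its coordinates $b$ by a random codebook. We bound the two mutual informations on average, and then correct the covariance. The result is $\Delta\le\gamma_\mu\sqrt V+C$, which completes both \eqref{order} and \eqref{sharp}.

\emph{Step 1: The Gaussian model.} Let $X\sim\mathcal{N}(0,S)$ and $U=X_b$, and write $q$ for densities in this model. The posterior of $X$ given $Y_i$ has the diagonal covariance $(S^{-1}+A_i)^{-1}$. Hence, with $\Gamma_0=I(U;Y_1)=\frac12\log|S_{bb}|\ge cr$,
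\begin{equation}\label{model}
\Gamma_0+I(X;Y_1|U)=\Gamma_1,\qquad I(X;Y_1|U)-I(X;Y_2|U)=\Gamma_s .
\end{equation}
With $w=(S^{-1}X)_b$ and $\zeta=A_1Z_1$, the information density of $(U,Y_1)$ is
\[
\ell=\log\frac{q(Y_1|U)}{q(Y_1)}=\Gamma_0+\tfrac12U^\top S_{bb}^{-1}U-\tfrac12|w-\zeta_b|^2 .
\]
Put $m=\E[\ell|X]$, a quadratic polynomial in $(U,w)$ with mean $\Gamma_0$ and variance at most $Cr$. The difference
\[
\ell-m=w^\top\zeta_b-\tfrac12(|\zeta_b|^2-\Tr B)
\]
has mean zero, variance $V$ and Hessian of norm at most $C$. Define the positive integer
\[
L=\Big\lceil\max\big\{m-\sqrt V\Phi^{-1}(\mu),\ \Gamma_0/2\big\}\Big\rceil .
\]
Apply $(x-\Gamma_0/2)_+\le x^2/(2\Gamma_0)$ with $x=\Gamma_0-m+\sqrt V\Phi^{-1}(\mu)$. This gives $\E|L-m+\sqrt V\Phi^{-1}(\mu)|\le C$. By part 2 of Lemma~\ref{L2} and \eqref{rho},
\begin{equation}\label{loss}
\E\rho(\ell-L)\le\gamma_\mu\sqrt V+C .
\end{equation}

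\emph{Step 2: Proof that $I(L;Y_1|U)\le C$.} Since $L$ is a function of $m$, it suffices to bound $I(m;Y_1|U)$. Let $\nu=\E|\nabla_{X_a}m|^2$. If $\nu=0$, then $m$ is a function of $U$ and there is nothing to prove.

Otherwise, the Poincar\'e inequality gives $\E\Var(m|U)\le C\nu$, so $h(m|U)\le\frac12\log\nu+C$. Given $(U,Y_1)$, the vector $X_a$ is Gaussian with identity covariance. The variable $\Var(m|U,Y_1)$ is a nonnegative quadratic polynomial in $(U,Y_1)$, with mean at least $\nu/2$ by part 1 of Lemma~\ref{L2}. Parts 3 and 4 give $h(m|U,Y_1)\ge\frac12\log\nu-C$. The claim follows.

\emph{Step 3: The codebook.} For each $k$ with $\pi_k=\Pr\{L=k\}>0$, draw $M_k=\lceil\pi_ke^k\rceil$ independent points $u_{kj}$ from the law of $U$ given $L=k$. These points form the codebook $\cC$. To generate an input, choose $J=(k,j)$ with probability $\pi_k/M_k\le e^{-k}$. Then draw $X$ from its Gaussian-model law given $U=u_{kj}$ and $L=k$. Averaged over $\cC$, the triple $(X,U,L)$ has its original law.

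We have
\[
H(J)\le\sum_k\pi_k\log(e^k+1/\pi_k)\le\E L+\sum_{k\ge1}e^{-k}.
\]
Since $U$ is a function of $(J,\cC)$,
\begin{equation}\label{I2}
I(X;Y_2|\cC)\le H(J)+I(X;Y_2|J,\cC)\le\E L+1+I(X;Y_2|U).
\end{equation}

For the first receiver, condition on $J$, the chosen codeword and $Y_1$. Jensen's inequality over the other codewords gives
\[
h(Y_1|\cC)\ge-\E\log\big(e^{-L}q(Y_1|U,L)+q(Y_1)\big).
\]
Put $\xi=\log\frac{q(Y_1|U,L)}{q(Y_1|U)}$. The logarithm in the last display is at most
\[
\log q(Y_1|U)+\log2+\xi_+-\min(L,\ell).
\]
By Step 2, $\E\xi_+\le I(L;Y_1|U)+1\le C$. Therefore
\begin{equation}\label{I1}
I(X;Y_1|\cC)\ge I(X;Y_1|U)+\E\min(L,\ell)-C .
\end{equation}
Now $\min(L,\ell)-\mu L=(1-\mu)\ell-\rho(\ell-L)$. Combining \eqref{model}--\eqref{I1},
\begin{equation}\label{ach}
I(X;Y_1|\cC)-\mu I(X;Y_2|\cC)\ge\Gamma-\gamma_\mu\sqrt V-C .
\end{equation}

\emph{Step 4: The covariance constraint.} Put $\bar X=S^{-1/2}X$. The pair $(U,L)$ is a function of $\Pi_0\bar X$ for an orthogonal projection $\Pi_0$ of rank at most $2r$. The complementary part of $\bar X$ is independent of $(\Pi_0\bar X,\cC)$.

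Thus $\Xi=\E[\bar X\bar X^\top|\cC]-\bI$ is supported on the range of $\Pi_0$. It is a sum of independent centered terms, one for each codeword. Its Frobenius norm $\epsilon$ satisfies
\[
\E\epsilon^2\le\sum_k\frac{\pi_k^2}{M_k}\E\big[|\Pi_0\bar X|^4\,\big|\,L=k\big]\le Cr^2e^{-\Gamma_0/2}\le Cr^2e^{-cr}.
\]
Let $Q_s=S^{1/2}(\bI-s\Pi_0)S^{-1/2}$ and $\eta=1-(1+\epsilon)^{-1/2}$. For each codebook, the input $Q_\eta X$ is admissible.

Sending $Q_sX$ amounts to observing $X$ with inverse noise covariance $Q_s^\top A_iQ_s$. The derivative of this matrix in $s$ has rank at most $4r$ and norm at most $C$. The error covariance is at most $(1+\epsilon)S$. By \eqref{immse}, replacing $X$ by $Q_\eta X$ changes each mutual information by at most $Cr\eta(1+\epsilon)\le Cr\epsilon$. Since $r\,\E\epsilon\le C$, inequality \eqref{ach} gives $v\ge\Gamma-\gamma_\mu\sqrt V-C$. \hfill$\square$

\section{Proof of Proposition~\ref{Pr}}\label{AE}
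We add a second layer of coding in the coordinates where the two channels agree. Work with the $N$-fold instance, which satisfies \eqref{norm} and has $\Gamma_s=0$. Keep $U,\ell,L$ from Appendix~\ref{AD}, and put
\[
\ell'=\log\frac{q(Y_1|X)}{q(Y_1|U)}=-\tfrac12\big|(S^{-1}X)_a-\zeta_a\big|^2+(\text{a function of }X).
\]
Since $(A_1)_{aa}=(A_2)_{aa}$, the corresponding variable for $Y_2$ has the same joint law with $X$.

Fix $s>0$. Let $L'=\lceil(\E[\ell'|X]+s\sqrt N)_+\rceil$ and $\Lambda=(L,L')$. Both components are nonnegative integers of mean $O(N)$, so $H(\Lambda)=O(\log N)$.

For each value of $\Lambda$, draw $\lceil e^L\rceil$ centers from the law of $U$ given $\Lambda$. For each center, draw $\lceil e^{L'}\rceil$ points from the law of $X$ given that center and $\Lambda$. The input chooses $\Lambda$ with its probability, and then a center and a point uniformly.

Apply Jensen's inequality as for \eqref{I1}. The output density is replaced by $e^{-L-L'}q(Y_1|X)+e^{-L}q(Y_1|U,\Lambda)+q(Y_1)$. Since $q(Y_1|U,\Lambda)\le q(Y_1|U)/\Pr(\Lambda|U)$,
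\[
I(X;Y_1|\cC)\ge\E\min(L+L',\ L+\ell',\ \ell+\ell')-O(\log N).
\]
For $Y_2$, reveal $\Lambda$ and the center, at a cost of $\E L+O(\log N)$. Bound the remaining information using, as reference density, the average of $q(\cdot|U)$ and the true conditional output density. The latter is at least $q(Y_2|X)/\lceil e^{L'}\rceil$ at $Y_2$. Thus
\[
I(X;Y_2|\cC)\le\E L+\E\min(L',\ell')+O(\log N).
\]
The centers, together with their points, are independent and have weights at most $e^{-L}$. So Step 4 of Appendix~\ref{AD} applies with $\Pi_0=\bI$. Since $\E(\ell+\ell')=N\Gamma_1$, we obtain
\[
N\Gamma-v_N\le\E\rho\big(\ell-L+(\ell'-L')_+\big)+O(\log N).
\]

By the central limit theorem, $N^{-1/2}(\ell-L,\ell'-L')$ converges in law, with uniform integrability, to a Gaussian pair $(W,W'-s)$. Here $W\sim\mathcal{N}(\sqrt V\Phi^{-1}(\mu),V)$, and $W'$ is centered and nondegenerate. As $(S^{-1})_{12}=-(A_1)_{12}$,
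\[
\Cov(W,W')=(S^{-1})_{12}(A_1)_{12}+\tfrac12(A_1)_{12}^2=-\tfrac1{32}.
\]
So $W=W_0-\lambda W'$, with $\lambda>0$ and $W_0$ independent of $W'$. Put $\beta=(W'-s)_+$. On $\{0<\beta\le1\}$ we have $W+\beta\le W_0-\lambda s+1$. Therefore
\begin{align*}
\E\rho(W+\beta)-\E\rho(W)&\le\E[\beta;\,W+\beta>0]-\mu\E\beta\\
&\le\big(\Pr\{W_0>\lambda s-1\}-\mu\big)\E\beta+\E[\beta;\,\beta>1].
\end{align*}
As $s\to\infty$, the probability tends to zero and the last term is $o(\E\beta)$. For large $s$ the right side is negative. Since $\E\rho(W)=\gamma_\mu\sqrt V$, the proposition follows. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{AZ} E. Abbe and L. Zheng, ``A coordinate system for Gaussian networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.
\bibitem{BE} B. Bandemer and A. El Gamal, ``Communication with disturbance constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{BLPS} R. Bustin, R. Liu, H. V. Poor and S. Shamai, ``An MMSE approach to the secrecy capacity of the MIMO Gaussian wiretap channel,'' \emph{EURASIP J. Wireless Commun. Netw.}, 2009.
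\bibitem{Chirka} E. M. Chirka, \emph{Complex Analytic Sets}. Kluwer, 1989.
\bibitem{Dytso} A. Dytso, R. Bustin, D. Tuninetti, N. Devroye, H. V. Poor and S. Shamai, ``On communication through a Gaussian channel with an MMSE disturbance constraint,'' arXiv:1603.07628.
\bibitem{GN} Y. Geng and C. Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{LV} T. Liu and P. Viswanath, ``An extremal inequality motivated by multiterminal information theoretic problems,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007; arXiv:cs/0604025.
\bibitem{MK} A. S. Motahari and A. K. Khandani, ``Capacity bounds for the Gaussian interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{NP} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus}. Cambridge Univ. Press, 2012.
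\bibitem{PV} D. P. Palomar and S. Verd\'u, ``Gradient of mutual information in linear vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{PPV} Y. Polyanskiy, H. V. Poor and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{PoV} Y. Polyanskiy and S. Verd\'u, ``Empirical distribution of good channel codes with nonvanishing error probability,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{Smith} J. G. Smith, ``The information capacity of amplitude- and variance-constrained scalar Gaussian channels,'' \emph{Inf. Control}, vol.~18, 1971.
\bibitem{Tan} V. Y. F. Tan, ``Second-order asymptotics for the scalar Gaussian broadcast channel,'' arXiv:2611.01583.
\bibitem{WSS} H. Weingarten, Y. Steinberg and S. Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
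\bibitem{XC} Y. Xu and G. Chen, ``New proofs of extremal inequalities with applications,'' arXiv:2109.00377.
\end{thebibliography}
\end{document}
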